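\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{Exact shape of the sharp photoemission peak of a trapped Fermi gas in the BCS-BEC crossover regime}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the asymptotically exact shape of the sharp peak in the trap-averaged photoemission spectrum of a cold Fermi gas. The result holds at any interaction strength and any nonzero temperature, including $T_{\rm c}$, and needs no $T$-matrix approximation for the trap center. Within the local density approximation (LDA), the spectrum is an explicit polylogarithm plus a term that is continuous at zero detuning $\Omega$. It diverges as $\ln^{3/2}(1/|\Omega|)$, in contrast to the $\ln^{1/2}$ law predicted earlier. The amplitude is fixed by two-body scattering and changes by at most a factor $4/\pi$ over the whole crossover. Going beyond the LDA, we obtain the scaling function by which atomic motion rounds the peak, and find that the peak height per atom grows with the atom number $N$ as $(\ln N)^{3/2}$. In the BEC limit, both peaks of the spectrum are given in closed form.
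\end{abstract}

\maketitle

Momentum-resolved rf spectroscopy, introduced by the JILA group \cite{Stewart}, measures the occupied part of the single-particle spectral weight of a cold Fermi gas. On the BEC side of the crossover, the observed spectrum consists of a sharp peak along the free-particle dispersion and a broad peak below it. Such spectra have been central to the debate on whether pairing fluctuations open a pseudogap above the superfluid transition temperature $T_{\rm c}$ \cite{Perali,Sagi,LiExp}.

Tsuchiya, Watanabe, and Ohashi \cite{Tsuchiya} explained the two peaks by combining a $T$-matrix theory with the local density approximation (LDA). In their picture, the trap center has a pseudogap, while the nearly free atoms at the edge give the sharp peak. Later work has refined the comparison with experiment \cite{Perali} and the theory of the uniform gas \cite{Enss,LiTh}. However, these calculations have no small parameter near $T_{\rm c}$. The virial expansion \cite{Hu,Ngampruetikorn,Sun} has one, but it is controlled only when the gas is nondegenerate.

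A trap offers a way around this difficulty. However cold its center is, the cloud is surrounded by a dilute halo in which the local fugacity tends to zero. The weight and the width of the local spectral line are both proportional to this fugacity. Thus, every shell of the halo contributes about the same intensity at the line center, and the halo as a whole dominates there.

In this paper, we use this fact to obtain the sharp peak without approximating the strongly correlated center. We first find the complete divergent part of the LDA spectrum [Eq.~(\ref{main})] and sharp bounds on its amplitude over the crossover [Eq.~(\ref{bounds})]. We then remove the LDA and derive the shape and height of the peak for a large but finite atom number [Eq.~(\ref{beyond})]. Finally, we give the whole double-peak structure in the BEC limit. The derivation is analytic and rests on two standard physical inputs, which are stated below.

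The origin of the zero-detuning peak at the trap edge has long been recognized \cite{Kinnunen,He,Massignan}. The closest earlier result is that of Mueller \cite{Mueller}, who predicted a $\ln^{1/2}(1/|\Omega|)$ divergence of the rf spectrum at small detuning $\Omega$ and at all temperatures. He used the LDA and replaced each local line by a shifted $\delta$-function. In the halo, however, the width is of the same order in density as the shift, and at unitarity the leading shift vanishes. We find that the width changes the exponent to $3/2$, while the $\ln^{1/2}$ law survives as the asymmetry of the peak. We also borrow two ideas from the theory of line broadening: the relation of shift and width to the forward scattering amplitude \cite{Baranger}, and the inclusion of atomic transport in a trapped-gas line shape \cite{Gardiner}.

Our model is the one used in Ref.~\cite{Tsuchiya}. With $\hbar=k_{\rm B}=1$, the Hamiltonian is
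\begin{equation}
H=\int d{\bm r}\Big[\sum_{\alpha=\uparrow,\downarrow}\psi_\alpha^\dagger\hat H_0\psi_\alpha
-U\psi_\uparrow^\dagger\psi_\downarrow^\dagger\psi_\downarrow\psi_\uparrow\Big],
\end{equation}
where $\hat H_0=\hat p^2/2m+V(r)$ and $V(r)=m\omega_{\rm tr}^2r^2/2$. The coupling $U$ is renormalized to the scattering length $a_s\neq0$. The gas is spin-balanced, with chemical potential $\mu$ and temperature $T=1/\beta>0$. The rf field transfers $\uparrow$ atoms to an empty, noninteracting state $|3\rangle$ in the same trap. We write
\begin{gather}
z_0=e^{\beta\mu},\quad z(r)=z_0e^{-\beta V(r)},\quad
{\bm u}=\frac{\bm p}{\sqrt{2mT}},\nonumber\\
\lambda=\sqrt{\frac{2\pi}{mT}},\qquad
{\cal V}=\Big(\frac{2\pi T}{m\omega_{\rm tr}^2}\Big)^{3/2}.
\end{gather}
The central fugacity $z_0$ need not be small. The momentum ${\bm p}$ is held fixed in all limits.

In the LDA, the photoemission spectrum is, apart from the rf coupling constant,
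\begin{equation}
I({\bm p},\Omega)=\int d{\bm r}\,A({\bm p},\xi_p(r)-\Omega,r)f(\xi_p(r)-\Omega).
\label{lda}
\end{equation}
Here, $A$ is the exact local spectral weight, $f$ is the Fermi function, and $\xi_p(r)=\varepsilon_p-\mu+V(r)$ with $\varepsilon_p=p^2/2m$. The free-particle dispersion corresponds to $\Omega=0$. In the normal part of the cloud, the integrand equals
\begin{equation}
{\cal I}(z,\Omega)=\frac{1}{\pi}\,
\frac{ze^{-u^2+\beta\Omega}}{1+ze^{-u^2+\beta\Omega}}\,
{\rm Im}\frac{1}{\Omega+\Sigma(z,\Omega)},
\label{local}
\end{equation}
where $\Sigma$ is the retarded self-energy at momentum ${\bm p}$ and energy $\xi_p(r)-\Omega$.

Our first input is the virial expansion of $\Sigma$, which we use only for $z$ below a small fixed value $z_1$. Its leading term is \cite{Ngampruetikorn,Sun}
\begin{equation}
\Sigma=z\,\frac{4\pi}{m\lambda^3}
\Big\langle\frac{1}{a_s^{-1}+i\sqrt{q^2-m\Omega+i0}}\Big\rangle+\cdots .
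\label{virial}
\end{equation}
Here $q=|{\bm p}-{\bm k}|/2$, and $\langle\cdots\rangle$ is the Maxwell average over the momentum ${\bm k}$ of the collision partner. The omitted terms, which include scattering from dimers, start at order $z^2$ \cite{Sun}. We need only that they are $O(z^{1+\eta})$ near $\Omega=0$ for some $0<\eta\le1/2$, which leaves room for logarithms. Since the square root differs from $q$ by at most $\sqrt{m|\Omega|}$, we then have
\begin{gather}
|\Sigma-z\sigma_p|\le Cz\,(z+\beta|\Omega|)^\eta,
\label{input}\\
\sigma_p\equiv\frac{4\pi}{m\lambda^3}\Big\langle\frac{1}{a_s^{-1}+iq}\Big\rangle
\equiv|\sigma_p|e^{-i\phi_p}.
\label{sigma}
\end{gather}
Below, $C$ and $c$ denote positive constants that may depend on $p$, $a_s$, and $T$. Because ${\rm Im}\,\sigma_p<0$, the phase satisfies $0<\phi_p<\pi$.

Our second input is that excitations have a finite lifetime at $T>0$. Precisely, we take the local spectrum to be continuous at $\Omega=0$ for almost every $z>0$, and to be bounded near $\Omega=0$ uniformly for $z_1\le z\le z_0$. Nothing else is assumed about the center, which may be a Fermi liquid, a pseudogapped gas, or a superfluid.

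To extract the peak, we compare the local spectrum with the Lorentzian
\begin{equation}
{\cal I}_0(z,\Omega)=\frac{e^{-u^2}}{\pi}\,{\rm Im}\frac{z}{\Omega+z\sigma_p}.
\end{equation}
For real $\Omega$, the modulus $|\Omega+z\sigma_p|$ is at least $z|\sigma_p|\sin\phi_p$ and at least $|\Omega|\sin\phi_p$. Hence it is at least $c(z+\beta|\Omega|)$. By Eq.~(\ref{input}), the same holds for $|\Omega+\Sigma|$ when $z$ and $\Omega$ are small. The Fermi factor in Eq.~(\ref{local}) is $ze^{-u^2}[1+O(z+\beta|\Omega|)]$. Combining these estimates gives
\begin{equation}
|{\cal I}-{\cal I}_0|\le Cz(z+\beta|\Omega|)^{\eta-1}\le Cz^\eta
\quad(z<z_1).
\label{diff}
\end{equation}
The last expression is independent of $\Omega$ and integrable over space. The region $z\ge z_1$ has finite volume, and both ${\cal I}$ and ${\cal I}_0$ are bounded there. By dominated convergence, $R({\bm p},\Omega)\equiv\int d{\bm r}\,({\cal I}-{\cal I}_0)$ is therefore finite and continuous at $\Omega=0$.

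With $s=\beta V(r)$, the volume element is $(2{\cal V}/\sqrt\pi)\sqrt s\,ds$. The integral of ${\cal I}_0$ is then a Fermi-Dirac integral with a complex argument, and we obtain
\begin{equation}
I=-\frac{{\cal V}e^{-u^2}}{\pi}\,
{\rm Im}\Big[\frac{1}{\sigma_p}{\rm Li}_{3/2}\Big(-\frac{z_0\sigma_p}{\Omega}\Big)\Big]
+R({\bm p},\Omega).
\label{main}
\end{equation}
Apart from the value of $\mu$, all many-body effects are contained in the continuous term $R$. Since the center contributes a nonnegative intensity, the first term would remain a lower bound on $I$, up to a constant, even without our second input.

We now examine the form of the peak. The Sommerfeld expansion reads
\begin{equation}
-{\rm Li}_{3/2}(-w)=\frac{4(\ln w)^{3/2}}{3\sqrt\pi}+O(|\ln w|^{-1/2}),
\label{sommer}
\end{equation}
for large $|w|$ with $\arg w$ bounded away from $\pm\pi$. In our case, $\ln w=L+i(\chi-\phi_p)$, where $L=\ln(z_0|\sigma_p/\Omega|)$, and $\chi=0$ for $\Omega>0$ and $\chi=\pi$ for $\Omega<0$. Thus,
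\begin{align}
I={}&\frac{4{\cal V}e^{-u^2}B_p}{3\pi^{3/2}}
\Big[L^{3/2}+\frac32(\chi-\phi_p)\cot\phi_p\,L^{1/2}\Big]\nonumber\\
&+R({\bm p},0)+o(1),
\label{log}
\end{align}
with $B_p\equiv{\rm Im}\,\sigma_p^{-1}=\sin\phi_p/|\sigma_p|$. At given $T$ and $\omega_{\rm tr}$, the coefficient of $L^{3/2}$ does not depend on the atom number.

The second term in brackets jumps at $\Omega=0$. It puts more weight below the free dispersion ($\Omega>0$) when $a_s<0$, and more above it when $a_s>0$. If the width is dropped by letting $\phi_p\to0$ or $\pi$, only a one-sided $L^{1/2}$ divergence remains, which is the result of Ref.~\cite{Mueller}. With the width included, the momentum-summed rf spectrum also diverges at least as fast as $L^{3/2}$, by positivity of $I$ and Fatou's lemma.

In the unitarity limit, $\langle1/q\rangle$ is the Coulomb potential of a Gaussian charge, so that $\sigma_p=-2iT\,{\rm erf}(u)/(\sqrt\pi u)$. The asymmetry vanishes, and
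\begin{equation}
I=\frac{2{\cal V}}{3\pi T}\,\frac{ue^{-u^2}}{{\rm erf}(u)}\,L^{3/2}+R({\bm p},0)+o(1).
\label{unitary}
\end{equation}
This is a parameter-free law for the unitary gas, valid also at $T_{\rm c}$. The leading $T$-matrix self-energy agrees with Eq.~(\ref{virial}), so the theory of Ref.~\cite{Tsuchiya} should approach it as well. The radial integral there was stopped at a finite radius, which removes the divergence.

The amplitude depends only weakly on the interaction. Let $B_p^{\rm u}=\sqrt\pi u/[2T\,{\rm erf}(u)]$ be its value at unitarity. Then, for every $a_s$ and $p$,
\begin{equation}
B_p^{\rm u}\le B_p\le\frac4\pi B_p^{\rm u}.
\label{bounds}
\end{equation}
To prove this, we set $\zeta=a_s^{-1}+iq$ and $M=\langle1/\zeta\rangle^{-1}$, so that
\begin{equation}
\frac{4\pi B_p}{m\lambda^3}={\rm Im}M=|M|^2\langle q/|\zeta|^2\rangle .
\end{equation}
The Schwarz inequality $|M|^{-2}\le\langle q/|\zeta|^2\rangle\langle1/q\rangle$ gives ${\rm Im}M\ge1/\langle1/q\rangle$, which is the lower bound. Next, $M\langle q/\zeta\rangle=-i(M-a_s^{-1})$ has real part ${\rm Im}M$, so that
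\begin{equation}
0\le\langle q\,|1-M/\zeta|^2\rangle=\langle q\rangle-{\rm Im}M .
\end{equation}
Hence $B_p/B_p^{\rm u}\le\langle q\rangle\langle1/q\rangle$. With $y=u^2$ and $F(y)=\int_0^1e^{-yb^2}db$, the Gaussian averages give
\begin{equation}
\langle q\rangle\langle1/q\rangle=\frac4\pi F\,[(1+y)F+yF'].
\end{equation}
Using $yF''+(y+3/2)F'+F/2=0$, the derivative of the right-hand side is $-(4y/\pi)(FF''-F'^2)$. This is nonpositive, again by the Schwarz inequality. The product is therefore at most its value $4/\pi$ at $y=0$, which proves Eq.~(\ref{bounds}). The upper bound is approached at $p=0$ as $a_s\to0$.

Equation~(\ref{main}) also fixes where the peak appears at finite resolution. Convolution with a Lorentzian of half width $\delta$ replaces $\Omega$ in the first term by $\Omega-i\delta\equiv\delta e^{-i\chi}/\sin\chi$, with $0<\chi<\pi$. For $\delta\to0$, the part of Eq.~(\ref{log}) that depends on $\chi$ is proportional to $L^{1/2}(\ln\sin\chi+\chi\cot\phi_p)$. Its maximum is at $\chi=\pi-\phi_p$, that is, at
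\begin{equation}
\Omega_{\rm peak}=-\delta\,[\cot\phi_p+o(1)].
\label{shift}
\end{equation}
For $a_s<0$, the peak thus lies below the free dispersion by an amount proportional to the resolution. A small displacement in this direction was read as a pseudogap effect in Ref.~\cite{Tsuchiya}. Equation~(\ref{shift}) shows that two-body scattering produces one as well.

The LDA must fail very close to $\Omega=0$, because a halo atom then moves through the density gradient before it collides. We treat this regime in the limit $N\to\infty$ at fixed $T/\varepsilon_{\rm F}$ and $k_{\rm F}a_s$, where $\varepsilon_{\rm F}=k_{\rm F}^2/2m=(3N)^{1/3}\omega_{\rm tr}$. Without the LDA, linear response gives the rate of transfer into momentum ${\bm p}$ as
\begin{equation}
I({\bm p},\Omega)=\frac1\pi{\rm Re}\int_0^\infty dt\,e^{-i\Omega t}S_{\bm p}(t),
\label{time}
\end{equation}
where $S_{\bm p}(t)=\int d{\bm r}\,g({\bm r},{\bm p},t)$. Here, $g$ is the Wigner transform of $\hat G^<(t)e^{i\hat H_0t}$, and $\hat G^<(t)$ is the operator whose kernel is the thermal average of $\psi_\uparrow^\dagger({\bm r}',0)\psi_\uparrow({\bm r},t)$. The function $S_{\bm p}(t)$ is the interference signal of two short, weak rf pulses separated by $t$, with the momentum measured just after the second.

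In the halo, the self-energy has a memory time of order $1/T$. For $t\gg1/T$, the Kadanoff-Baym equation \cite{KB} therefore reduces to $i\partial_t\hat G^<=(\hat H_0+\hat\Sigma)\hat G^<$, with the on-shell self-energy $z(r)\sigma_p$. The state $|3\rangle$ does not scatter, so no gain term appears, and
\begin{equation}
\Big(\partial_t+\frac{\bm p}{m}\cdot\nabla_{\bm r}-\nabla V\cdot\nabla_{\bm p}\Big)g=-iz(r)\sigma_p\,g,
\label{kinetic}
\end{equation}
with $g=z(r)e^{-u^2}$ initially. The left-hand side is exact in a harmonic trap.

We define $\ell$ and $\omega_*$ by
\begin{equation}
\sqrt\ell\,e^\ell=z_0T/\omega_{\rm tr},\qquad\omega_*=\omega_{\rm tr}\sqrt\ell ,
\end{equation}
so that $\ell=\frac13\ln N+O(\ln\ln N)$. At $t\sim1/\omega_*$, the atoms that are still coherent have $z\sim\omega_*/T$. For them, the gradient corrections to the right-hand side of Eq.~(\ref{kinetic}) have relative size $\omega_*/T$, and those from Eq.~(\ref{input}) have relative size $(\omega_*/T)^\eta$. Both vanish as powers of $N$. Equation~(\ref{kinetic}) does not describe the center or the times $t\sim1/T$. These give the bounded term $R$, which lies below the order kept here. Orbits that enter the center from far outside lose their coherence on the way in.

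Equation~(\ref{kinetic}) is solved along the classical orbits. Let ${\bm x}=\omega_{\rm tr}\sqrt{m/2T}\,{\bm r}=x{\bm n}$ with $|{\bm n}|=1$, and $\tau=\omega_*t$. A scaled time $\tau'$ earlier, the atom had momentum
\begin{equation}
{\bm u}'={\bm u}\cos(\tau'/\sqrt\ell)+{\bm x}\sin(\tau'/\sqrt\ell).
\end{equation}
By energy conservation, the fugacity it saw was $z_0e^{-x^2-u^2+u'^2}$. We introduce $h(u)=ie^{u^2}\sigma_p/T$ and $v=e^{\ell-x^2-u^2}$. The solution is then $g=(\omega_*/T)ve^{-vK_\ell}$ with $K_\ell=\int_0^\tau h(u')d\tau'$, and
\begin{equation}
S_{\bm p}=\frac{2{\cal V}\omega_*}{\sqrt\pi T}\int_0^{e^{\ell-u^2}}\!\!dv\;x\,\overline{e^{-vK_\ell}},
\label{orbit}
\end{equation}
where the bar is the average over ${\bm n}$. As $\ell\to\infty$ at fixed $v$ and $\tau$, we have $x/\sqrt\ell\to1$ and ${\bm u}'\to{\bm u}+\tau'{\bm n}$, which describes free fall. Since ${\rm Re}\,h\ge c$, the limit can be taken under the integral, giving
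\begin{gather}
S_{\bm p}\simeq\frac{2{\cal V}\omega_*\sqrt\ell}{\sqrt\pi T}\,\overline{1/K},
\label{ramsey}\\
K(\tau)=\int_0^\tau h(|{\bm u}+\tau'{\bm n}|)\,d\tau'.\nonumber
\end{gather}
This signal decays as $1/t$ for $\tau\ll1$, and is cut off in a Gaussian manner for $\tau\gg1$.

To perform the time integral, let $S^0$ be Eq.~(\ref{orbit}) for frozen atoms, $K_\ell\to h(u)\tau$, and let $\nu=\Omega/\omega_*$. We check that $e^{-i\nu\tau}S_{\bm p}-\theta(1-\tau)S^0$, in units of the prefactor in Eq.~(\ref{ramsey}), has an integrable bound uniformly in large $\ell$. Equation~(\ref{sigma}) gives ${\rm Re}\,h(u')\ge ce^{u'^2}/(1+u')$. There are three time ranges.

(i) For $\tau\le1$, both $K_\ell$ and $h\tau$ have real part at least $c\tau$, and they differ by at most $C\tau^2\max(1,v^{-1/2})$. The $v$ integral then gives $S^0=O(1/\tau)$ and $S_{\bm p}-S^0=O(1)$, so the combination is bounded.

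(ii) For $1\le\tau\le\pi\sqrt\ell/2$, atoms with $x^2\ge\ell/2$ have $u'\ge\sqrt2\,\tau'/\pi-u$. Hence ${\rm Re}K_\ell\ge c\tau^3$, and they contribute $O(\tau^{-2})$. The other atoms have $v>e^{\ell/2-u^2}$, and their contribution is suppressed by $\exp(-ce^{\ell/2}\tau)$.

(iii) At later times, each half period includes an interval of length $1/[\omega_{\rm tr}(1+x)]$ spent within a scaled distance $u+1$ of the trap center. This gives $v\,{\rm Re}K_\ell\ge ce^\ell\tau/(1+x^2)$. After integration over $\tau$ and ${\bm x}$ with the weight $e^{-x^2}$, this range vanishes faster than any power of $e^{-\ell}$.

The subtracted term is elementary:
\begin{align}
&\int_0^{1/\omega_*}\!\!S^0dt
=\frac{2{\cal V}}{\sqrt\pi Th}\int_0^\infty\!ds\sqrt s\,\big[1-e^{-i\beta\sigma_pe^{\ell-s}}\big]\nonumber\\
&=\frac{2{\cal V}}{\sqrt\pi Th}\Big[\frac23\ell^{3/2}+\sqrt\ell\,\{\gamma+\ln(i\beta\sigma_p)\}+O(\ell^{-1/2})\Big],
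\end{align}
where $h=h(u)$ and $\gamma$ is Euler's constant. Adding the two parts, we find at fixed $\nu$
\begin{equation}
I=\frac{2{\cal V}}{\pi^{3/2}T}\,{\rm Re}\Big[\frac{2\ell^{3/2}}{3h}+\sqrt\ell\,\Psi(u,\nu)+o(\sqrt\ell)\Big],
\label{beyond}
\end{equation}
with the scaling function
\begin{align}
\Psi={}&\frac{\gamma+\ln(i\beta\sigma_p)}{h}\nonumber\\
&+\int_0^\infty d\tau\Big[e^{-i\nu\tau}\,\overline{1/K}-\frac{\theta(1-\tau)}{h\tau}\Big].
\end{align}
For $|\nu|\gg1$, this becomes $\Psi\simeq h^{-1}\ln(\beta\sigma_p/\nu)$, and Eq.~(\ref{log}) is recovered. At $\nu=0$, $\Psi$ is finite.

The peak is thus rounded on the scale $\omega_{\rm tr}\sqrt\ell$, and its height is given to leading order by Eq.~(\ref{log}) with $L$ replaced by $\ell$. Since ${\cal V}=3N\lambda^3(T/\varepsilon_{\rm F})^3$, the height per atom, in Fermi units, grows as $(\ln N)^{3/2}$. For example, at unitarity and $p=0$,
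\begin{equation}
K=\frac{2}{\sqrt\pi}\int_0^\tau\frac{e^{b^2}{\rm erf}(b)}{b}\,db,\qquad
I(0,0)\simeq\frac{{\cal V}\ell^{3/2}}{3\sqrt\pi T}.
\end{equation}
For moderate $N$, the expansion in $\ell$ is slow, and Eq.~(\ref{orbit}) should be used for the halo directly.

In the BEC limit $a_s/\lambda\to0^+$ with $T\ge T_{\rm c}$, the center is also weakly interacting, and the entire LDA spectrum can be obtained. The gas consists of nearly ideal dimers with binding energy $E_{\rm b}=1/(ma_s^2)$. Their central fugacity is $z_{\rm d}=z_0^2e^{\beta E_{\rm b}}$, which tends to $1$ at $T_{\rm c}$, and their density is $n_{\rm d}=2^{3/2}\lambda^{-3}{\rm Li}_{3/2}(z_{\rm d}e^{-2s})$. An unpaired atom has $\Sigma=3\pi a_{\rm ad}n_{\rm d}/m$, where $a_{\rm ad}\simeq1.18a_s$ is the atom-dimer scattering length \cite{STM}. The width is smaller by a factor of order $a_s/\lambda$, so the $\delta$-function treatment of Ref.~\cite{Mueller} is justified here at fixed $\Omega/\Omega_{\rm d}$, where $\Omega_{\rm d}=3\sqrt2\,Ta_{\rm ad}/\lambda$. Integrating $ze^{-u^2}\delta(\Omega+\Sigma)$ over the trap gives the upper peak in parametric form,
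\begin{align}
I_{\rm up}&=\frac{{\cal V}z_0e^{-u^2}}{\sqrt\pi\,\Omega_{\rm d}}\,
\frac{\sqrt s\,e^{-s}}{{\rm Li}_{1/2}(z_{\rm d}e^{-2s})},\nonumber\\
\Omega&=-\Omega_{\rm d}\,{\rm Li}_{3/2}(z_{\rm d}e^{-2s}),\qquad s>0.
\label{upper}
\end{align}
At $T_{\rm c}$ and for $0<-\Omega\ll\Omega_{\rm d}$, this reduces to
\begin{equation}
I_{\rm up}\simeq{\cal V}z_0e^{-u^2}\Big[\frac{\ln(\Omega_{\rm d}/|\Omega|)}{2\pi\Omega_{\rm d}|\Omega|}\Big]^{1/2}.
\end{equation}
The singularity is now an inverse square root, because the dimer density falls as the square of the atom density. It gives way to Eq.~(\ref{main}) at $|\Omega|\sim\Omega_{\rm d}e^{-\beta E_{\rm b}}$, where atoms begin to outnumber dimers. The $T$-matrix self-energy in this limit is $8\pi a_sn_{\rm d}/m$, corresponding to the Born value $a_{\rm ad}=8a_s/3$ \cite{Pieri}. It therefore overestimates the extent of the upper peak by a factor of about $2.3$.

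The lower peak comes from the dissociation of free dimers, as in Refs.~\cite{Stewart,Hu}, and we record it with Bose statistics included. A dimer of momentum ${\bm Q}$ has the trap-integrated occupation $2^{-3/2}{\cal V}\,{\rm Li}_{3/2}(z_{\rm d}e^{-\beta Q^2/4m})$. It contributes at $\Omega=E_{\rm b}+q^2/m$ with weight $8\pi/(a_sm^2\Omega^2)$, where now ${\bm q}={\bm p}-{\bm Q}/2$. Integration over ${\bm Q}$ gives, for $\Omega>E_{\rm b}$,
\begin{align}
I_{\rm low}=\frac{\sqrt2\,{\cal V}T}{\pi a_sp\,\Omega^2}
\big[&{\rm Li}_{5/2}(z_{\rm d}e^{-(p-q)^2/mT})\nonumber\\
&-{\rm Li}_{5/2}(z_{\rm d}e^{-(p+q)^2/mT})\big].
\label{lower}
\end{align}
Equations~(\ref{upper}) and (\ref{lower}) are the sharp and broad peaks of Ref.~\cite{Tsuchiya} in the limit where both are controlled.

We note the limits of these results. The two inputs and Eq.~(\ref{kinetic}) are standard in many-body theory, but we have not derived them with mathematical rigor from the Hamiltonian. At intermediate coupling, the broad pseudogap branch belongs to $R$ and is not determined here. Finally, observing the logarithmic law near unitarity requires $\omega_*,\delta\ll|\Omega|\ll|\sigma_p|$. In Ref.~\cite{Stewart}, the quoted temperature gives $|\sigma_0|/2\pi\approx2$ kHz, which is comparable to the resolution, so those data cannot test it. A weak trap and the two-pulse measurement of Eq.~(\ref{time}) would be better suited.

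To summarize, we have shown that the sharp photoemission peak of a trapped Fermi gas is asymptotically fixed by two-body physics in the dilute halo, even when the center is at or below $T_{\rm c}$. It follows a $\ln^{3/2}$ law whose amplitude is nearly constant across the BCS-BEC crossover, and atomic motion limits its height per atom to order $(\ln N)^{3/2}$. These results provide a benchmark for approximate theories of the trapped gas, and allow the singular edge signal to be subtracted when the pseudogap is extracted from data.

\end{document}
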